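# The tropical rank comparison and Cramer theorems by ordinary linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Guterman [1] compare the ranks of a max-plus matrix by means of Cramer theorems over two extensions of the max-plus semiring. We prove the comparison theorem and both Cramer theorems from one observation. A solution of a tropical linear system becomes an exact solution over a field when the coefficients are lifted suitably, and this can be arranged one equation at a time. The comparison theorem then takes half a page and needs no extended semiring. The tropical Cramer rule becomes an immediate consequence of the classical one.

## 1. Introduction

The main result of [1] is its comparison of ranks, Theorem A below. It rests on the Cramer theorems, Theorem B, which are the paper's other principal results. We prove both in full.

### The comparison theorem

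Let $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$, with $\max$ as addition and $+$ as multiplication. An empty maximum is $-\infty$. For a square matrix $A$, the *weight* of a permutation $\sigma$ is $\sum_i a_{i\sigma(i)}$. Let $|A|^+$ and $|A|^-$ be the largest weights of an even and of an odd permutation.

The rows of a matrix are *Gondran–Minoux (GM) dependent* if there are a partition $I\sqcup J$ of the row indices and scalars $\lambda_i\in\mathbb R_{\max}$, not all $-\infty$, such that
$$\max_{i\in I}(\lambda_i+a_{ij})=\max_{i\in J}(\lambda_i+a_{ij})\qquad\text{for all }j.\tag{1}$$
A family of vectors is *weakly independent* if no member is a max-plus combination of the others.

For $A\in\mathbb R_{\max}^{m\times n}$, the ranks are defined as follows.

- $\operatorname{trop}(A)$ is the largest order of a square submatrix whose maximal weight is finite and attained only once.
- $\operatorname{rk}_{\det}(A)$ is the largest order of a square submatrix $A'$ with $|A'|^+\ne|A'|^-$.
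- $\operatorname{mr}_{\rm GM}(A)$ and $\operatorname{mr}_{\rm w}(A)$ are the largest numbers of GM independent and of weakly independent rows.
- $\operatorname f(A)$ is the least $k$ such that $A$ is a max-plus product of an $m\times k$ matrix and a $k\times n$ matrix.
- $\operatorname r(A)$ is the least size of a weakly independent family generating the row span.
- $\operatorname{term}(A)$ is the least number of rows and columns covering all finite entries.

**Theorem A** ([1, Theorem 8.6]). *For every $A\in\mathbb R_{\max}^{m\times n}$,*
$$\operatorname{trop}(A)\le\operatorname{rk}_{\det}(A)\le\operatorname{mr}_{\rm GM}(A)\le\operatorname f(A)\le\operatorname r(A)\le\operatorname{mr}_{\rm w}(A),$$
*and $\operatorname f(A)\le\operatorname{term}(A)$. The same holds with columns in place of rows.*

### The Cramer theorems

Let $S$ be the symmetrized max-plus semiring $\mathbb S_{\max}$ or Izhakian's extended tropical semiring $\mathbb T_{\rm e}$. Each element $a$ has a *modulus* $\operatorname m(a)\in\mathbb R_{\max}$. The elements are:

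- a zero $\mathbb O$, of modulus $-\infty$, which counts as *balanced*;
- for each $r\in\mathbb R$, a *balanced* element $r^\circ$ of modulus $r$;
- for each $r\in\mathbb R$, *unbalanced* elements $r$ and $\ominus r$ of modulus $r$. These are distinct in $\mathbb S_{\max}$ and equal in $\mathbb T_{\rm e}$.

In a product, moduli add, signs multiply, and a balanced factor makes the result balanced. In a sum, the element of larger modulus wins. Two elements of equal finite modulus $r$ have sum $r^\circ$, except that $a\oplus a=a$ in $\mathbb S_{\max}$. The sign change $\ominus$ fixes balanced elements.

Write $a\nabla b$ if $a\ominus b$ is balanced. Call an element *thin* if it is unbalanced or zero. In [1] such elements are called "signed" in $\mathbb S_{\max}$ and "real" in $\mathbb T_{\rm e}$. These notions apply to vectors entrywise. The invertible elements are exactly the unbalanced ones. The determinant and the adjugate $A^{\rm adj}$ are given by the usual formulas, with $\ominus$ as the minus sign.

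**Theorem B** ([1, Theorems 6.4 and 6.6]). *Let $A\in S^{n\times n}$ and $b\in S^n$.*

1. *Every thin solution of $Ax\,\nabla\, b$ satisfies $(\det A)x\,\nabla\, A^{\rm adj}b$.*
2. *If $\det A$ is invertible and $A^{\rm adj}b$ is thin, then $\hat x=(\det A)^{-1}A^{\rm adj}b$ is the unique thin solution.*

The case of $\mathbb S_{\max}$ is due to M. Plus [2]. The case of $\mathbb T_{\rm e}$ extends a theorem of Richter-Gebert, Sturmfels and Theobald [3].

### Previous proofs

The substance of Theorem A is $\operatorname{rk}_{\det}\le\operatorname{mr}_{\rm GM}\le\operatorname f$. In [1] the first inequality comes from Theorem B. The second comes from the max-plus Radon theorem. That theorem is deduced from Theorem B and the hard half of the Gondran–Minoux theorem [4], which is quoted without proof.

The shortest earlier route I know combines two unrelated arguments. For the first inequality, one uses the easy half of the Gondran–Minoux theorem, proved by modifying an optimal assignment along a cycle. For the second, one uses Gaubert and Meunier's proof of the Radon theorem [5], which takes leading exponents in a classical linear dependence.

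Theorem B is proved in [1, 2] by inductive elimination. The proof in [1] needs a weak transitivity property of $\nabla$, a separate argument for balanced determinants, and a transfer principle for determinantal identities. The method is axiomatized in [6]. In [7], Cramer's rule is derived from the implication "dependent implies singular", which is established separately.

### What is new

The contribution is the proofs. The proofs of Theorems A and B use no induction on the dimension, elimination of balances, cycle argument or transfer principle. Their only outside input is linear algebra over a field.

Compared with the shortest route above, we keep the leading-exponent step of [5] and replace the combinatorial half by one rescaling (Lemma 1). The same idea proves Theorem B for both semirings at once, with no case distinction on the determinant. Section 4 shows that it also gives the existence theorems that [1] only quotes, without the Jacobi iteration of [2, 6].

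Lifting itself is a known idea, and I claim no novelty for it.

- Olsder and Roos [8] used exponential lifts for a max-plus Cramer rule.
- Develin, Santos and Sturmfels [9] placed the least rank of a lift between $\operatorname{trop}$ and $\operatorname f$.
- Lemma 1 can be deduced from a theorem of Baker, Solomon and Zhang on quotient hyperfields [10]. Shitov [11] connects GM rank with positive lifts.
- Loho and Végh [12] prove a convex-hull counterpart of Lemma 3.
- The interpretation of elements of $S$ as sets comes from hyperfield theory; see [13].

To my knowledge, it has not been observed that lifting alone yields Theorems A and B, including arbitrary balanced coefficients. We prove the lifting statements directly, and none of the cited results is used.

## 2. Proof of Theorem A

Let $K$ be the field of quotients of finite sums $\sum_k c_kt^{r_k}$ with $c_k,r_k\in\mathbb R$. Every nonzero $g\in K$ satisfies $g\sim ct^d$ as $t\to+\infty$, for unique reals $c\neq0$ and $d$. Put $\deg g=d$, and write $g>0$ if $c>0$. Put $\deg0=-\infty$ and $t^{-\infty}=0$. Positive leading terms cannot cancel, so
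$$\deg(g+h)=\max(\deg g,\deg h),\qquad \deg(gh)=\deg g+\deg h\qquad(g,h\ge0).\tag{2}$$

A *positive lift* of a max-plus matrix $A$ is a matrix $\mathbf A$ over $K$ with $\mathbf a_{ij}\ge0$ and $\deg\mathbf a_{ij}=a_{ij}$.

**Lemma 1.** *The rows of $A$ are GM dependent if and only if the rows of some positive lift of $A$ are linearly dependent over $K$.*

*Proof.* After moving the negative coefficients to the other side, a linear dependence reads
$$\sum_{i\in I}y_i\mathbf a_{ij}=\sum_{i\in J}y_i\mathbf a_{ij}\qquad\text{for all }j,\tag{3}$$
with $y_i\ge0$ not all zero. Taking degrees gives (1).

Conversely, assume (1), and start with $y_i=t^{\lambda_i}$ and $\mathbf a_{ij}=t^{a_{ij}}$. For each $j$, the left side $p_j$ and the right side $q_j$ of (3) have the same degree. If both vanish, leave column $j$ alone. Otherwise multiply its entries with $i\in I$ by $q_j/p_j$, which is positive of degree $0$. The result is a positive lift satisfying (3). ∎

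**Proof that $\operatorname{rk}_{\det}\le\operatorname{mr}_{\rm GM}$.** Take $k$ rows containing a $k\times k$ submatrix $A'$ with $|A'|^+\ne|A'|^-$. In any positive lift of these rows, the corresponding minor is a difference of two elements of degrees $|A'|^+$ and $|A'|^-$, by (2). So this minor is nonzero. By Lemma 1 the $k$ rows are GM independent.

**Proof that $\operatorname{mr}_{\rm GM}\le\operatorname f$.** Let $A=BC$ with inner dimension $k$, and take positive lifts $\mathbf B,\mathbf C$. By (2), $\mathbf{BC}$ is a positive lift of $A$, and its rank is at most $k$. By Lemma 1, any $k+1$ rows of $A$ are GM dependent.

The remaining inequalities follow directly from the definitions.

- $\operatorname{trop}\le\operatorname{rk}_{\det}$. A finite maximal weight attained only once is attained in only one parity.
- $\operatorname f\le\operatorname r$. Expressing the rows of $A$ in terms of $k$ generators is a factorization with inner dimension $k$.
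- $\operatorname r\le\operatorname{mr}_{\rm w}$. Repeatedly delete a row that is a combination of the other remaining rows. What is left is a weakly independent family of rows generating the row span.
- $\operatorname f\le\operatorname{term}$. For each line of a cover, keep that line of $A$ and put $-\infty$ elsewhere. Each resulting matrix is a column times a row, and $A$ is their max-plus sum.

Finally, $\operatorname{trop}$, $\operatorname{rk}_{\det}$, $\operatorname f$ and $\operatorname{term}$ are invariant under transposition, which gives the column version. ∎

## 3. Proof of Theorem B

We now allow signs and balanced entries. Associate with each $a\in S$ a nonempty set $[a]\subseteq K$, whose members are the *lifts* of $a$. In both semirings put
$$[\mathbb O]=\{0\},\qquad[r^\circ]=\{g:\deg g\le r\}.$$
For unbalanced elements put
$$[r]=\begin{cases}\{g:\deg g=r,\ g>0\}&\text{in }\mathbb S_{\max},\\ \{g:\deg g=r\}&\text{in }\mathbb T_{\rm e},\end{cases}\qquad[\ominus r]=-[r].$$

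The sets $[a]$ with $a$ thin partition $K$. Let $v(g)$ be the thin element with $g\in[v(g)]$. Apply $[\,\cdot\,]$ and $v$ entrywise to matrices and vectors.

By definition, $0\in[a]$ exactly when $a$ is balanced. Since degrees add and signs multiply, $v$ is multiplicative, and
$$[\ominus a]=-[a],\qquad[a][b]\subseteq[ab],\qquad[a]\,g=[a\,v(g)]\quad(g\in K).\tag{4}$$

**Lemma 2.** $[a]+[b]=[a\oplus b]$.

*Proof.* Suppose that $\operatorname m(a)>\operatorname m(b)$, or that the moduli are equal and $a$ is balanced. Then $a\oplus b=a$, and adding any element of $[b]$ maps $[a]$ onto itself.

By symmetry, it remains to treat unbalanced $a,b$ of the same modulus $r$. If $S=\mathbb S_{\max}$ and $a=b$, then $[a]+[a]=[a]$, because $[a]$ is closed under addition and halving. Otherwise we may take $a=r$ and $b=\ominus r$. Clearly $[a]+[b]\subseteq[r^\circ]$. Conversely, any $g\in[r^\circ]$ equals $(g+Nt^r)+(-Nt^r)$, and for large real $N$ these summands lie in $[a]$ and $[b]$. ∎

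In particular $[a\ominus b]=[a]-[b]$, so
$$a\nabla b\iff a\text{ and }b\text{ have a common lift.}\tag{5}$$
Also, sums, products and negatives of lifts are lifts of the corresponding expressions in $S$. Hence
$$\det\mathbf A\in[\det A],\qquad\mathbf A^{\rm adj}\mathbf b\in[A^{\rm adj}b]\qquad(\mathbf A\in[A],\ \mathbf b\in[b]).\tag{6}$$

**Lemma 3.** *Let $A\in S^{m\times n}$, $\mathbf x\in K^n$ and $x=v(\mathbf x)$. Then*
$$\{\mathbf A\mathbf x:\mathbf A\in[A]\}=[Ax].$$
*Consequently, the thin solutions of $Ax\,\nabla\, b$ are exactly the vectors $v(\mathbf x)$ such that $\mathbf A\mathbf x=\mathbf b$ for some lifts $\mathbf A,\mathbf b$ of $A,b$.*

*Proof.* The entries of $\mathbf A$ are chosen independently. So the coordinates of $\mathbf A\mathbf x$ vary independently, and by (4) and Lemma 2 the $i$th ranges over
$$\sum_j[a_{ij}]\,\mathbf x_j=\Big[\bigoplus_j a_{ij}x_j\Big].$$
The second assertion follows from (5), since every thin vector has the form $v(\mathbf x)$. ∎

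**Proof of Theorem B.**

(1) By Lemma 3, a thin solution lifts to an equality $\mathbf A\mathbf x=\mathbf b$. The classical Cramer identity gives
$$(\det\mathbf A)\,\mathbf x=\mathbf A^{\rm adj}\mathbf b.$$
By (4) and (6), this vector is a common lift of $(\det A)x$ and $A^{\rm adj}b$. Apply (5).

(2) Since $\det A$ and $A^{\rm adj}b$ are thin, (6) gives $v(\det\mathbf A)=\det A\ne\mathbb O$ and $v(\mathbf A^{\rm adj}\mathbf b)=A^{\rm adj}b$ for all lifts. So every lifted system has exactly one solution $\mathbf x$, and $v(\mathbf x)=\hat x$. By Lemma 3, the set of thin solutions is $\{\hat x\}$. ∎

## 4. The existence theorems quoted in [1]

Theorems A and B are now proved. The same method gives the related results that [1] states without a full proof.

**Theorem C.** *Let $A\in S^{n\times n}$ and $b\in S^n$.*

1. *If $\det A\ne\mathbb O$, then $Ax\,\nabla\, b$ has a thin solution.*
2. *The system $Ax\,\nabla\,\mathbb O$ has a nonzero thin solution if and only if $\det A$ is balanced.*

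For $\mathbb S_{\max}$ these are [1, Theorems 6.10 and 6.11], due to Plus and Gaubert; see [6] for both semirings. Part 2 contains the Gondran–Minoux theorem and Izhakian's theorem [1, Corollary 6.12 and Theorem 8.2]. For singular positive lifts of matrices with finite entries, see also [14].

*Proof.* We first construct some nonsingular lifts. Suppose $d=\operatorname m(\det A)$ is finite, and choose a term of $\det A$ of modulus $d$. Take any lift with entries $\pm t^{\operatorname m(a_{ij})}$. The chosen term, including the sign of its permutation, becomes $\varepsilon t^d$ with $\varepsilon=\pm1$.

Multiply the $n$ entries of this term by a real $N>0$. The determinant of the new lift contains no power above $t^d$, and the coefficient of $t^d$ is $\varepsilon N^n+O(N^{n-1})$. For large $N$, the determinant is therefore nonzero and has sign $\varepsilon$.

(1) Take such a lift $\mathbf A$ and any lift $\mathbf b$. By Lemma 3, $v(\mathbf A^{-1}\mathbf b)$ is a solution.

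(2) By Lemma 3, a nonzero thin solution exists exactly when some lift of $A$ is singular. In that case $0\in[\det A]$ by (6), so $\det A$ is balanced. If $\det A=\mathbb O$, every lift is singular. It remains to find a singular lift when $\det A=d^\circ$.

Let $S=\mathbb S_{\max}$. Either $\det A$ has both a term $d$ and a term $\ominus d$, or it has a term of modulus $d$ containing a balanced entry, which can be lifted with either sign. So the construction above gives one lift with positive determinant and one with negative determinant.

Pass from the first to the second by changing one row at a time. At some step $v(\det\mathbf A)$ changes. Fix the other rows as they are at that step, and let the changing row range over all its lifts. The determinant is the product of this row with a fixed vector of cofactors. By Lemma 3, its values form a set $[s]$ with $s\in S$. Since $v$ is not constant on $[s]$, the element $s$ is not thin. Hence $0\in[s]$, and we have a singular lift.

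Let $S=\mathbb T_{\rm e}$. Assigning signs to the unbalanced entries gives a matrix $A'$ over $\mathbb S_{\max}$, all of whose lifts are lifts of $A$. It suffices to arrange that $\det A'=d^\circ$. If a term of modulus $d$ contains a balanced entry, any signs will do. Otherwise there are two terms of modulus $d$. Make them opposite by choosing the sign of an entry that occurs in only one of them. ∎

For completeness, we deduce the remaining rank comparison quoted in [1], due to Izhakian and Rowen [15]. This last step is the Helly-type argument announced in [1] and carried out in [16].

The columns of $A\in\mathbb R_{\max}^{m\times n}$ are *tropically dependent* if there is an $x\in\mathbb R_{\max}^n$, not identically $-\infty$, such that each $\max_j(a_{ij}+x_j)$ is $-\infty$ or is attained at least twice. With entries viewed as thin elements of $\mathbb T_{\rm e}$, this says $Ax\,\nabla\,\mathbb O$.

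**Corollary D** ([1, Theorem 8.4]). *The largest number of tropically independent columns of $A$, and likewise of rows, is $\operatorname{trop}(A)$.*

*Proof.* A square submatrix counts for $\operatorname{trop}$ exactly when its determinant in $\mathbb T_{\rm e}$ is unbalanced. So it suffices to show that $n$ columns of length $m$ are dependent if and only if all their $n\times n$ minors are balanced. Necessity follows from Theorem C(2). So does sufficiency for $m\le n$, after adding $n-m$ rows with all entries $-\infty$.

For $m>n$, use induction on $m$. For $k=1,\dots,n+1$, let $x^k$ be a nontrivial solution of the system with row $k$ removed. Since $\operatorname{mr}_{\rm GM}\le\operatorname f\le n$ for any matrix with $n$ columns, these vectors satisfy a GM dependence
$$x:=\max_{k\in I}(\lambda_k+x^k)=\max_{k\in J}(\lambda_k+x^k),$$
and $x$ is not identically $-\infty$.

Each row of $A$ is satisfied by all the $x^k$ on at least one side. It is then satisfied by $x$, because a finite maximum attained only once for $x$ would be finite and attained only once for one of those $x^k$. The statement for rows follows by transposition. ∎
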